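# Exact Criterion and Speed Limit for Reversibility in a Unitary Fermi Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when a modulation of an isotropic harmonic trap returns a unitary Fermi gas to its initial state, and how fast a round trip can be. The criterion is necessary and sufficient for every pure or mixed state of finite energy. It shows that the recently proposed phase condition is unnecessary for a known breathing state prepared from equilibrium, and insufficient for general states. For every atom number $N\ge3$ there are states that no trap protocol restores, because the three-body $s$-wave exponents are irrational. We then find the fastest protocol that reverses all breathing states while dilating the cloud by a factor $\Lambda$, for every $\Lambda$ and without deepening the trap. The attainable round-trip times fill a half-line. Without a repulsive potential, the minimum time grows as $8.2\,\omega_0^{-1}\ln\Lambda$.

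*Introduction—* A resonant Fermi gas in an isotropic harmonic trap has an SO(2,1) dynamical symmetry [1,2]. Its response to a change of the trap frequency reduces to a dilation, a chirp and a rescaling of time. This makes shortcuts to adiabaticity (STA) [3] exact despite the strong interactions.

Wu *et al.* [4] recently asked when a round trip of the trap restores a nonequilibrium state. They added a phase condition to the two STA boundary conditions, observed the return of the breathing mode under two protocols, and concluded that the round-trip time is discrete. Related revivals are known for quenched thermal gases [5], as evolution loops [6], and as SU(1,1) echoes [7]. References [5,7] also point out that different conformal towers can have incommensurate energies.

Minimum times are known for one-way shortcuts [8,9], including their logarithmic growth [10]. For round trips, Weiss *et al.* [11] proposed a loop based on an inverted trap. Sagi *et al.* [12] proved that a two-switch sequence is the fastest recovery from a prescribed free flight of length $\omega_0\tau\le4.41$, and showed that it is not optimal after long flights. Neither problem imposes the phase condition.

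In this work we obtain three results. The first is a necessary and sufficient criterion for the reversal of an arbitrary state. The second is a proof that some states cannot be reversed. The third is the exact minimum round-trip time, with both legs optimized, the phase condition imposed, and no limit on the dilation. Proofs are given in the Supplemental Material (SM).

*Conditions for reversibility—* We consider $N$ atoms, with both spin states populated, in the zero-range model at unitarity. We set $\hbar=m=\omega_0=1$ and $u(t)=\omega^2(t)$. We use the standard properties of this model [2]. The static Hamiltonian $H_0$ is self-adjoint, and its discrete spectrum consists of ladders of spacing 2. For any positive solution of the Ermakov equation

$$\ddot b+u(t)\,b=b^{-3},\qquad s(t)=\int_0^t b^{-2}\,dt', \tag{1}$$

the propagator is

$$U(t)=V[b(t),\dot b(t)]\;e^{-is(t)H_0}\;V[b(0),\dot b(0)]^\dagger . \tag{2}$$

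Here $V[b,\dot b]\Phi=b^{-3N/2}e^{i\dot b\sum_i r_i^2/2b}\,\Phi(\{\mathbf r_i/b\})$.

From now on, $b$ is the solution with $b(0)=1$ and $\dot b(0)=0$. The conditions (C-I)–(C-III) of Ref. [4] read

$$b(T)=1,\qquad \dot b(T)=0,\qquad s(T)=n\pi . \tag{3}$$

We call a protocol that satisfies them an *echo*. Its propagator is $e^{-i\pi nH_0}$.

To find the exact criterion, we adapt the scaling factor to the state. In the static trap, any density operator $\rho$ of finite energy has $\langle r^2\rangle=\langle r^2\rangle_0[1+A\cos(2t+\phi_0)]$, with $r^2=\sum_i r_i^2$ and $0\le A<1$. Let $b_*$ solve Eq. (1) with

$$b_*^2(0)=\frac{1+A\cos\phi_0}{\sqrt{1-A^2}},\qquad b_*(0)\dot b_*(0)=-\frac{A\sin\phi_0}{\sqrt{1-A^2}} . \tag{4}$$

Let $s_*$ be its rescaled time. With $V_*=V[b_*(0),\dot b_*(0)]$, the operator $\rho_*=V_*^\dagger\rho V_*$ is the state with its breathing removed.

**Result 1.** *A protocol restores $\rho$ at time $T$ if and only if*

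$$b_*(T)=b_*(0), \tag{R-I}$$

$$\dot b_*(T)=\dot b_*(0), \tag{R-II}$$

$$(E-E')\,s_*(T)\in2\pi\mathbb Z\quad\text{whenever}\quad \Pi_E\,\rho_*\,\Pi_{E'}\neq0, \tag{R-III}$$

*where $\Pi_E$ are the spectral projectors of $H_0$.*

Suppose the breathing was excited by modulating the trap of a thermal cloud. Then $\rho_*$ is thermal and (R-III) is empty, so two conditions suffice at any amplitude. Any smooth positive $b_*(t)$ that returns to its initial value and slope gives a reversing ramp $u=b_*^{-4}-\ddot b_*/b_*$, by the inverse engineering of Ref. [3]. This works for every $T$. For $A\ne0$, such a ramp violates at least one of (C-I) and (C-II) unless $s_*(T)\in\pi\mathbb Z$.

Equation (3) answers a different question. A protocol that restores two states with different $Ae^{i\phi_0}$ must be an echo (SM, Sec. I). Conversely, an echo restores every state whose $\rho_*$ is stationary. Echoes are therefore exactly the protocols that reverse such breathing states *without knowledge of their amplitude and phase*.

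*Irreversible states—* An echo need not restore coherence between different ladders. For three atoms there are levels $E=\xi+5/2+2j$, with $j=0,1,\dots$ and [13]

$$\xi\cos\frac{\pi\xi}{2}+\frac{4}{\sqrt3}\sin\frac{\pi\xi}{6}=0,\qquad \xi>2 . \tag{5}$$

There is also a Laughlin-type level $E=15/2$, which is unaffected by the interaction [13].

**Result 2.** *Every root $\xi>2$ of Eq. (5) is transcendental. For every $N\ge3$, there is a pure state of finite energy that no trap protocol restores exactly at any $T>0$.*

For $N=3$, a superposition of the levels $\xi+5/2$ and $15/2$ already defeats every echo. Adding the level $\xi+13/2$ gives a state with $A=0$ and the incommensurate Bohr frequencies $4$ and $5-\xi$. It fails (R-III) for all $s_*>0$. This is consistent with the measurements of Ref. [4], since every echo restores $\langle r^2\rangle$ and its oscillation.

*Time-optimal protocol—* We now seek the fastest echo that reaches $b\ge\Lambda=e^\mu>1$. We allow all measurable controls with

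$$-\kappa^2\le u(t)\le1 . \tag{6}$$

The trap is thus never deeper than at the start, and $\kappa=0$ forbids repulsion. An interval with $u=1$ is a *hold*, and one with $u=-\kappa^2$ is a *flight*. For a flight of length $\tau$, define $\ell>0$ and $\theta\in(0,\pi/2)$ by

$$e^{\ell+i\theta}=\cosh\kappa\tau+i\,\frac{\sinh\kappa\tau}{\kappa}, \tag{7}$$

which is $1+i\tau$ for $\kappa=0$. For each integer $k\ge1$, let $\tau$ be the unique root of

$$\sinh k\ell=\sin\theta\,\sinh\mu , \tag{8}$$

and set

$$\zeta=\arccos(\cos\theta\tanh\mu),\qquad \gamma=\tfrac12(\pi-\theta-\zeta). \tag{9}$$

The *$k$-flight protocol* plays the following sequence twice:

1. a hold of length $\gamma$;
2. $k$ flights of length $\tau$, separated by holds of length $\pi-\theta$;
3. a hold of length $\gamma$.

Its total duration is

$$T_k(\Lambda)=2k(\pi+\tau-\theta)-2\zeta . \tag{10}$$

**Result 3.** *The $k$-flight protocol is an echo with $n=2k-1$, $b(T/2)=\Lambda$ and $\dot b(T/2)=0$. Under Eq. (6), an echo of duration $T$ with $\max_t b\ge\Lambda$ exists if and only if*

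$$T\ge T_{\min}(\Lambda)=\min_{k\ge1}T_k(\Lambda). \tag{11}$$

The timing of the interior flights and holds is familiar from one-way problems [9,12]. The new step is to cut the closed trajectory at its two most distant points. This forces both legs to consist of complete flights and reduces the problem to the choice of $k$ (SM, Sec. IV). That choice is explicit (SM, Sec. V).

For $\kappa=0$, let $\tau_c\approx4.10$ be the positive root of

$$\pi+\tau_c-\arctan\tau_c=\tfrac12\tau_c\ln(1+\tau_c^2).$$

The best $k$ is a positive integer adjacent to $k_c=\operatorname{arsinh}(\sin\theta_c\sinh\mu)/\ell_c$, where $\theta_c$ and $\ell_c$ belong to $\tau_c$. In particular,

$$T_{\min}=2\Big(\Lambda-\frac1\Lambda\Big)+4\arctan\frac1\Lambda\qquad\text{if }\ \Lambda-\frac1\Lambda\le\tau_c, \tag{12}$$

$$T_{\min}=2\tau_c\ln\Lambda+O(1)\qquad\text{as }\ \Lambda\to\infty . \tag{13}$$

For $\kappa^2\ge1/3$, the choice $k=1$ is optimal for all $\Lambda$. At $\kappa=1$ this gives $T_{\min}=\pi+2\ln\Lambda$. The $k=1$ protocols are the sequences of Refs. [11,12], completed by outer holds that close the phase.

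Evaluating Eq. (12) for the parameters of Ref. [4] gives the following comparison.

| Protocol of Ref. [4] | $\Lambda^2$ | $\omega_0/2\pi$ | Demonstrated $T$ | $T_{\min}$ |
|---|---|---|---|---|
| Scale-invariant, first plateau | 2.86 | 897.6 Hz | 2 ms | 0.77 ms |
| Polynomial STA, $n=6$ | 2 | 1005 Hz | 4.16 ms | 0.61 ms |

At large dilation the gain is exponential, because the scale-invariant ramp of Ref. [4] needs $T>\Lambda^2-1$.

*Dwell and freezing protocols—* The round-trip time remains continuous when the midpoint dilation is fixed. Insert a dwell of length $\Lambda^2\delta$ at the midpoint, with $u=\Lambda^{-4}$. It keeps $b=\Lambda$ and adds $\delta$ to $s$. Change each of the two outer holds to $\gamma+(j\pi-\delta)/2$, with integer $j\ge0$. The result is a symmetric echo of duration

$$T=T_k+j\pi+(\Lambda^2-1)\delta,\qquad 0\le\delta\le2\gamma+j\pi . \tag{14}$$

For $\Lambda\ge\sqrt2$, these intervals cover all $T\ge T_{\min}+\pi$. The discreteness found in Ref. [4] therefore comes from fixing the pulse shape.

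A repulsive potential also allows the states of Result 2 to be restored approximately. Remove the two outer holds from the $k=1$ protocol. Then $U(T)=e^{-isH_0}$ with $s=\pi-2\gamma=\theta+\zeta$. Since $\theta<1/\kappa$ and $\zeta\le\theta+\arccos(\tanh\mu)<\theta+2/\Lambda$, we have

$$s<2/\kappa+2/\Lambda . \tag{15}$$

For a pure state with energy variance $\Delta E^2$, the return probability is at least $1-s^2\Delta E^2$. It tends to one as $\kappa$ and $\Lambda$ grow.

*Conclusion—* Conditions (R-I)–(R-III) decide reversibility for every finite-energy state. A known breathing state prepared from equilibrium needs two conditions, an unknown one needs an echo, and some states admit no exact reversal. Echoes reaching a given dilation exist for all durations above the sharp limit of Eq. (11). These results are analytical and assume exact unitarity and an isotropic harmonic trap. The optimal protocols use sudden switches, so Eq. (11) is a lower bound for smooth ramps obeying Eq. (6).

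---

# Supplemental Material

## I. Derivation of the reversibility conditions

Applying Eq. (2) with $b_*$ gives

$$\rho(t)=V[b_*,\dot b_*]\,e^{-is_*H_0}\rho_*\,e^{is_*H_0}\,V[b_*,\dot b_*]^\dagger . \tag{S1}$$

Hence $\langle r^2\rangle(t)=b_*^2(t)\,X(s_*(t))$, where $X(s)$ is the mean-square radius of $\rho_*$ after static evolution for a time $s$.

The function $X$ does not depend on the protocol, so we can evaluate it for $u\equiv1$. In that case Eqs. (1) and (4) give

$$b_*^2=\frac{1+A\cos(2t+\phi_0)}{\sqrt{1-A^2}} .$$

Thus $X=\langle r^2\rangle_0\sqrt{1-A^2}$ is a positive constant, and $\langle r^2\rangle(t)=Xb_*^2(t)$ for every protocol.

Suppose $\rho(T)=\rho$. Both $\langle r^2\rangle$ and its time derivative $\sum_i\langle\mathbf r_i\cdot\mathbf p_i+\mathbf p_i\cdot\mathbf r_i\rangle$ are determined by the state, so (R-I) and (R-II) hold. Given these two conditions, Eq. (S1) shows that $\rho(T)=\rho$ is equivalent to $[e^{-is_*(T)H_0},\rho_*]=0$. This is (R-III), which proves Result 1.

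A state produced by modulating the trap of a stationary state $\rho_{\rm st}$ has the form $V\rho_{\rm st}V^\dagger$. In the static trap, its $\langle r^2\rangle$ is proportional to the square of a solution of Eq. (1). Such squares have the form $\alpha+\beta\cos(2t+\phi_0)$ with $\alpha^2-\beta^2=1$. Comparison with Eq. (4) gives $V=V_*$, so $\rho_*=\rho_{\rm st}$.

Next, let $M(t)\in\mathrm{SL}(2,\mathbb R)$ be the transfer matrix of $\ddot y+uy=0$, acting on $(y,\dot y)^{\mathsf T}$. Define

$$R(a)=\begin{pmatrix}\cos a&\sin a\\-\sin a&\cos a\end{pmatrix},\qquad J=R(\pi/2),\qquad G=\begin{pmatrix}b_*&0\\ \dot b_*&1/b_*\end{pmatrix}.$$

Because $b_*e^{is_*}$ solves $\ddot y+uy=0$,

$$M(t)\,G(0)=G(t)\,R(s_*). \tag{S2}$$

For $A=0$ we have $b_*=b$ and $G(0)=I$. Thus an echo is precisely a protocol with $M(T)=\pm I$. Also, $b(t)$ is the length of the first row of $M(t)$, so $b(t)\le\|M(t)\|$.

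Under (R-I) and (R-II), Eq. (S2) and the identity $JG^{-1}=G^{\mathsf T}J$ give

$$M(T)=\cos s_*\,I+\sin s_*\,GG^{\mathsf T}J .$$

If $M(T)\ne\pm I$, this determines the positive, unit-determinant matrix $GG^{\mathsf T}$, and hence $Ae^{i\phi_0}$. Two different values of $Ae^{i\phi_0}$ therefore require an echo. Since (C-I) and (C-II) are the case $A=0$, they are compatible with the reversal of a state with $A\neq0$ only if $s_*(T)\in\pi\mathbb Z$.

## II. Derivation of the irreversible states

**The exponents.** The left side of Eq. (5) vanishes at $\xi=2$ with negative slope and is positive at $\xi=3$. A root therefore exists in $(2,3)$.

For any root $\xi>2$, put $w=2\cos(\pi\xi/3)$ and $p=16/(3\xi^2)$, so that $0<p<4/3$. Squaring Eq. (5) gives $(w-1)^2(w+2)=p(2-w)$, or

$$w^3+(p-3)w+2-2p=0 . \tag{S3}$$

Suppose $\xi$ is rational. Then $p$ is rational, and $p\neq1$ because $4/\sqrt3$ is irrational. So $p$ is not an integer. Moreover, $w$ is a sum of two roots of unity. Its monic minimal polynomial thus has integer coefficients, and it divides the cubic (S3). There are three cases.

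- **Degree 3.** The cubic is the minimal polynomial, so $p$ is an integer.
- **Degree 2.** The three roots sum to zero, so the remaining root is an integer. The cubic then has integer coefficients, and $p$ is an integer.
- **Degree 1.** Here $w\in\{0,\pm1,\pm2\}$. The value $w=2$ does not solve Eq. (S3), and the others give $p\in\{0,1,4/3\}$.

Each case is a contradiction, so $\xi$ is irrational.

If $\xi$ were algebraic, Eq. (S3) would make $w$ algebraic, and with it $e^{i\pi\xi/3}=(-1)^{\xi/3}$. The Gelfond–Schneider theorem [14] states that $\alpha^\beta$ is transcendental for algebraic $\alpha\ne0,1$ and algebraic irrational $\beta$. Hence $\xi$ is transcendental.

**Extension to $N$ atoms.** We show that $e^{-2\pi inH_0}$ is not a multiple of the identity for any integer $n\ge1$. Let $\psi_1$ and $\psi_2$ be the three-atom eigenstates with $E_1=\xi+5/2$ and $E_2=15/2$. Each is a Gaussian times a homogeneous function [13].

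For $j=4,\dots,N$, let $g_j(\mathbf r,t)$ be a coherent state of the static trap whose center $\mathbf x_j(t)$ moves on a circle of radius $3jL$. Take a smooth function $\eta$ that equals 1 near the origin and vanishes on $[1,\infty)$. With $\mathcal A$ the antisymmetrizer, define

$$\Psi_a(t)=\mathcal A\Big[e^{-iE_at}\,\eta\Big(\frac{r_1^2+r_2^2+r_3^2}{L^2}\Big)\psi_a\prod_{j=4}^N\eta\Big(\frac{|\mathbf r_j-\mathbf x_j(t)|^2}{L^2}\Big)g_j(\mathbf r_j,t)\Big].$$

The factors occupy disjoint regions of space, so only the contact conditions within the trio are relevant. These are preserved, because at fixed pair center the first cutoff depends smoothly on $r_{ij}^2$.

Every term of $(i\partial_t-H_0)\Psi_a$ contains a derivative of $\eta$. In the frame moving with the corresponding factor, this derivative multiplies a Gaussian tail at distance of order $L$. For the trio, the only derivative of $\psi_a$ that appears is $\sum_i\mathbf r_i\cdot\nabla_i\psi_a$, which is square integrable. The residual therefore tends to zero in norm, uniformly in $t$, as $L\to\infty$.

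Each coherent state returns after a time $2\pi$ with the phase $e^{-3\pi i}$. Duhamel's formula then gives

$$\big\|\big(e^{-2\pi inH_0}-e^{-2\pi in[E_a+3(N-3)/2]}\big)\Psi_a(0)\big\|\to0,$$

while $\|\Psi_a(0)\|$ tends to a positive constant. Both phases thus belong to the spectrum of $e^{-2\pi inH_0}$. They differ because $E_1-E_2$ is irrational.

**The state.** Group the levels of $H_0$ into classes modulo 2, and choose one eigenvector from each class. Add one eigenvector whose energy lies 4 above one of these. Superpose them all with nonzero coefficients that decay fast enough to give a finite energy.

No two of the chosen energies differ by 2. Hence $A=0$, $\rho_*=\rho$ and $s_*=s(T)>0$.

If (R-III) held, the Bohr frequency 4 would force $4s=2\pi n$ with $n\ge1$. The operator $e^{-4isH_0}=e^{-2\pi inH_0}$ would also have the same eigenvalue on all the chosen vectors. Its eigenvalue depends only on the class of a level, so it would be a multiple of the identity. This contradiction proves Result 2.

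## III. Calculation of the transfer matrix under the $k$-flight protocol

Write $c=\cosh\kappa\tau$ and $S=\sinh(\kappa\tau)/\kappa$. Equation (7) gives

$$e^{2\ell}-1=(1+\kappa^2)S^2,\qquad (1+\kappa^2)\sin^2\theta=1-e^{-2\ell},\qquad d(\tau-\theta)=\tan\theta\,d\ell . \tag{S4}$$

The ratio $\sinh(k\ell)/\sin\theta$ is proportional to

$$\frac{\sinh k\ell}{\sqrt\ell}\;\sqrt{\frac{\ell}{1-e^{-2\ell}}} .$$

Both factors increase with $\ell$, and the product runs from 0 to $\infty$. So Eq. (8) has a unique root, for any real $k>0$.

A hold of length $a$ has transfer matrix $R(a)$, and a flight has

$$F=\begin{pmatrix}c&S\\ \kappa^2S&c\end{pmatrix}.$$

Direct multiplication and induction on $k$ give

$$[R(-\theta)F]^k=\begin{pmatrix}e^{-k\ell}&0\\ 2\sinh k\ell\,\cot\theta&e^{k\ell}\end{pmatrix}=\cosh\mu\,R(\zeta-\tfrac\pi2)+\sinh\mu\,R(-\theta)P, \tag{S5}$$

where $P=\begin{pmatrix}0&1\\1&0\end{pmatrix}$. The second form uses two consequences of Eqs. (8) and (9):

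$$\cosh k\ell=\cosh\mu\sin\zeta,\qquad \sinh k\ell\,\cot\theta=\cosh\mu\cos\zeta .$$

Since $R(\pi-\theta)=-R(-\theta)$, the block of $k$ flights has the matrix

$$B_k=F[R(\pi-\theta)F]^{k-1}=\pm\big[\cosh\mu\,R(\tfrac\pi2-2\gamma)+\sinh\mu\,P\big].$$

Using $R(a)PR(a)=P$, we obtain

$$R(\gamma)B_kR(\gamma)=\pm W,\qquad W=\begin{pmatrix}0&\Lambda\\-1/\Lambda&0\end{pmatrix}. \tag{S6}$$

In particular, $\|B_k\|=\Lambda$. Note also that $0<\gamma<\pi/2$.

Equation (S6) gives $b(T/2)=\Lambda$ and $\dot b(T/2)=0$. Because $W^2=-I$, the repeated sequence is an echo, as in Ref. [7]. Adding its intervals gives Eq. (10).

The integer $n$ depends continuously on $\mu$. As $\mu\to0$, the protocol becomes a hold of length $(2k-1)\pi$. Hence $n=2k-1$.

Finally, treat $k$ as real and put $x=k\ell$. Differentiating $\sinh x=\sin\theta\sinh\mu$ and Eq. (9) gives

$$\sin\zeta\,dx=\sin\theta\,d\mu+\tanh\mu\cos\theta\,d\theta,$$

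$$-\sin\zeta\,d\zeta=\operatorname{sech}^2\!\mu\,\cos\theta\,d\mu-\tanh\mu\sin\theta\,d\theta .$$

Therefore $\tan\theta\,dx-d\zeta=(\sin\zeta/\cos\theta)\,d\mu$. Combining this with Eq. (S4),

$$\tfrac12\,dT_k=\nu\,dk+\frac{\sin\zeta}{\cos\theta}\,d\mu,\qquad \nu=\pi+\tau-\theta-\ell\tan\theta . \tag{S7}$$

Thus $T_k$ increases strictly and continuously with $\Lambda$. It is unbounded, because $\tau\to\infty$ as $\Lambda\to\infty$. Since $T_k>(2k-1)\pi$, the minimum in Eq. (11) exists.

It follows that every $T\ge T_{\min}(\Lambda)$ equals $T_k(\Lambda')$ for some $k$ and some $\Lambda'\ge\Lambda$. This proves the "if" part of Result 3.

## IV. Derivation of the speed limit

**Step 1: A minimizer exists.** Extend an echo periodically, so that $M(t+T)=\pm M(t)$. Define its *spread* as

$$\max_{t,t'}\|M(t)M(t')^{-1}\| .$$

An echo that reaches $b\ge\Lambda$ has spread at least $\Lambda$. It suffices to bound $T$ on this larger class.

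The class is nonempty by Sec. III. Controls obeying Eq. (6) on a bounded interval form a weak-$*$ compact set. Weak-$*$ convergence of $u$ implies uniform convergence of $M$. The class therefore contains an echo of least duration $T$.

Let its spread $\Lambda'\ge\Lambda$ be attained at $t_a<t_b<t_a+T$. Call $[t_a,t_b]$ and $[t_b,t_a+T]$ the two *legs*. Their transfer matrices are inverse to each other up to sign, so both have norm $\Lambda'$. Each leg realizes its matrix in the least possible time. Otherwise, replacing it would give a shorter echo with spread at least $\Lambda'$.

**Step 2: Each leg consists of finitely many flights and holds.** Write $\dot M=(e_{12}-u\,e_{21})M$, where $e_{ij}$ are matrix units. Pontryagin's principle [15] applies to a time-optimal trajectory between two fixed points of $\mathrm{SL}(2,\mathbb R)$. It provides a constant, traceless matrix $Z\ne0$ such that, for almost every $t$, the value $u(t)$ minimizes $v\,\varphi(t)$ over $v\in[-\kappa^2,1]$. Here

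$$\varphi=\operatorname{tr}\big(ZM^{-1}e_{21}M\big)=Z_{12}\,y_1^2-2Z_{11}\,y_1y_2-Z_{21}\,y_2^2,$$

and $(y_1,y_2)$ is the first row of $M$.

If this nonzero quadratic form is semidefinite, $\varphi$ has one sign except at isolated zeros, and $u$ is constant on the leg. If it is indefinite, then $\varphi=fg$ for two independent real solutions of $\ddot y+uy=0$. Their zeros are simple and distinct. The control then switches between flight and hold exactly at those finitely many zeros.

**Step 3: Both cuts can be placed inside holds.** For a matrix $Y$ of unit determinant,

$$\operatorname{tr}Y^{\mathsf T}Y=\|Y\|^2+\|Y\|^{-2},\qquad \|Y^{-1}\|=\|Y\| .$$

During a flight, every solution obeys

$$\frac{d^2}{dt^2}(y^2+\dot y^2)=2(1+\kappa^2)(\dot y^2+\kappa^2y^2).$$

Sum this over the two columns of $Y=M(t)M(t')^{-1}$. The result shows that $\operatorname{tr}Y^{\mathsf T}Y$ is strictly convex in $t$ along a flight. By symmetry, the same is true in $t'$.

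Neither $t_a$ nor $t_b$ can therefore lie in the interior of a flight. Each belongs to a closed hold of positive length. Moving it within that hold multiplies $Y$ by a rotation and leaves the norm unchanged. We may thus take both cuts in the interiors of holds, and Steps 1 and 2 apply to the new legs.

**Step 4: The flights of a leg are equal.** Each leg now begins and ends with a hold. It contains a flight, because its norm exceeds 1. Hence $\varphi=fg$, and every flight begins and ends at a zero of $\varphi$.

Let the first flight have length $\tau$ and start at a zero of $f$. A solution vanishes at most once during a flight, so this flight ends at a zero of $g$. At that moment $f/\dot f=S/c=\tan\theta$.

In the following hold, $f$ next vanishes after a time $\pi-\theta$, whereas $g$ would need a time $\pi$. If the leg continues that far, a new flight starts after $\pi-\theta$, with $f=0$ and $g/\dot g=-\tan\theta$. This flight ends when $g=0$, that is, when $S/c=\tan\theta$. Since $S/c$ is strictly increasing in the flight time, its length is again $\tau$.

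By induction, leg $j=1,2$ is a block $B_{k_j}$ between two holds. The block has norm $\Lambda'$, so its flight time solves Eq. (8) with $\mu=\ln\Lambda'$. Let $\gamma_j$ be the corresponding value of $\gamma$.

**Step 5: Closing the loop.** Let $h_1,h_2\ge0$ be the lengths of the two holds that join the blocks. The echo condition is

$$R(h_2)B_{k_2}R(h_1)B_{k_1}=\pm I .$$

Put $a_i=h_i-\gamma_1-\gamma_2$. By Eq. (S6), with $\Lambda'$ in place of $\Lambda$, this becomes

$$WR(a_1)W=\begin{pmatrix}-\cos a_1&-\Lambda'^2\sin a_1\\ \Lambda'^{-2}\sin a_1&-\cos a_1\end{pmatrix}=\pm R(-a_2).$$

Since $\Lambda'>1$, the matrix in the middle is a rotation only if $\sin a_1=0$. Then $\sin a_2=0$ as well. Because $0<\gamma_1+\gamma_2<\pi$ and $h_i\ge0$, it follows that $h_i\ge\gamma_1+\gamma_2$.

Adding all the intervals and using the monotonicity from Eq. (S7),

$$T\ge\tfrac12T_{k_1}(\Lambda')+\tfrac12T_{k_2}(\Lambda')\ge T_{\min}(\Lambda).$$

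This completes the proof of Result 3.

## V. Calculation of the optimal number of flights

By Eq. (S4), $d\nu=-\ell\,d(\tan\theta)$. So $\nu$ decreases strictly with $\tau$, starting from $\nu=\pi$ at $\tau=0$. At fixed $\Lambda$, Eq. (8) shows that $\tau$ decreases with $k$. Equation (S7) then makes $T_k$ strictly convex in $k$.

**No repulsion.** For $\kappa=0$,

$$\nu=\pi+\tau-\arctan\tau-\tfrac12\tau\ln(1+\tau^2).$$

Its unique zero is $\tau_c$. The minimum over real $k$ is therefore at $k_c$, and the best positive integer is adjacent to $k_c$.

For $k=1$, Eqs. (8) and (9) give $\tau=\Lambda-1/\Lambda$ and $\gamma=\arctan(1/\Lambda)$. Hence $k_c\le1$ exactly when $\Lambda-1/\Lambda\le\tau_c$. In that range $T_{\min}=2\tau+4\gamma$, which is Eq. (12).

For general $\Lambda$, the condition $\nu=0$ gives

$$T_{k_c}=2\tau_c\operatorname{arsinh}(\sin\theta_c\sinh\mu)-2\zeta=2\tau_c\ln\Lambda+O(1).$$

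Since $0\le\nu\le\pi$ for $k\ge k_c$, we have $T_{k_c}\le T_{\min}\le T_{k_c}+2\pi$. This proves Eq. (13).

**Repulsion.** For $\kappa^2\ge1/3$,

$$e^{2\ell}\le\cosh^2\kappa\tau+3\sinh^2\kappa\tau\le e^{2\kappa\tau},\qquad \tan\theta<1/\kappa .$$

Hence $\ell\tan\theta<\tau$ and $\nu>\pi-\theta>0$, so $k=1$ is optimal for every $\Lambda$.

At $\kappa=1$, the flight matrix is $F=\cosh\tau\,I+\sinh\tau\,P$. Comparison with $B_1$ gives $\tau=\ln\Lambda$ and $\gamma=\pi/4$, and therefore $T_{\min}=\pi+2\ln\Lambda$.
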